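\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,algorithm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Maximizing directed information with error $O(\log|\cX|/k^2)$: an accelerated Blahut-Arimoto algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Naiss and Permuter proved that an extended Blahut-Arimoto algorithm converges to $C_n$, the maximal directed information per letter of a channel with feedback. We give an accelerated algorithm whose upper and lower bounds on $C_n$ differ by at most $200\log|\cX|/k^2$ after $k$ iterations. This holds for every channel with finite alphabets, every block length $n$, every feedback delay and every deterministic feedback function. The worst-case error of the original algorithm is shown to be of exact order $\log|\cX|/k$. If $N=(|\cX||\cY|)^n$ is the size of the channel table, $k$ iterations take $O(kN\log N)$ operations and $O(N)$ memory. A randomized version meets the same error bound in expectation and, when $|\cY|$ is polynomial in $|\cX|$, certifies $C_n$ to within $\epsilon$ in $O(N\sqrt{\log|\cX|/\epsilon})$ expected operations. The main idea is to put a price on any output sequence that the input produces too often during an iteration. A change of one price affects only a small part of the backward recursion, and each price changes $O(1)$ times per iteration on average.
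\end{abstract}

\begin{IEEEkeywords}
Acceleration, Backward maximization, Blahut-Arimoto algorithm, Causal conditioning, Channels with feedback, Directed information, Rate of convergence.
\end{IEEEkeywords}

\section{Introduction}\label{secIntro}

Shannon's formula $C=\max_{p(x)}I(X;Y)$ for the capacity of a memoryless channel \cite{Shannon} seldom has a closed-form solution. It is usually evaluated by the algorithm of Blahut \cite{Blahut} and Arimoto \cite{Arimoto} (the BAA). An iteration of the BAA is linear in the size of the channel matrix, and Arimoto proved that the error after $k$ iterations is at most $\log|\cX|/k$.

With memory and feedback, mutual information is replaced by Massey's directed information \cite{Massey,Kramer,TM,PWG}. If the encoder sees $z_i=f(y_i)$ with delay $d\ge1$, the quantity to compute is
\begin{equation}\label{Cn}
C_n=\frac1n\max_{r(x^n\|z^{n-d})}I(X^n\to Y^n).
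\end{equation}
Naiss and Permuter \cite{NP} extended the BAA to (\ref{Cn}) by optimizing the factors of $r$ in reverse order of time. Their main theorem states that the resulting lower bounds converge to $C_n$, and it gives no rate. See \cite{survey} for a recent account of the algorithm and its uses.

In this paper we construct bounds $I_L(k)\le C_n\le I_U(k)$ with
\begin{equation}\label{mainintro}
I_U(k)-I_L(k)\le\frac{200\log|\cX|}{k^2}.
\end{equation}
The right side does not depend on the channel, on $\cY$, or on $n,d,f$. No transition probability is assumed positive, and the maximizer need not be unique. Put
\[
N=(|\cX||\cY|)^n,\qquad \kappa=\left\lceil\frac{\log|\cY|}{\log|\cX|}\right\rceil .
\]
The amortized cost of an iteration is $O(N\log N)$. A randomized version, for which (\ref{mainintro}) holds in expectation, costs $O(\kappa N)$ per iteration. Thus for bounded $\kappa$ the number of passes over the channel table that are needed for accuracy $\epsilon$ falls from $\log|\cX|/\epsilon$ to the square root of this number, up to a constant factor.

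Let us explain the difficulty. An accelerated method averages its iterates with weights of order $k$. Suppose that the current average has output distribution $Q$, and that the next iterate has output distribution $sQ$, where $s$ is a function of $y^n$. Averaging then loses about $\sum Q(s-1)^2$. A Blahut-Arimoto step gains about $\sum Q(s-1)^2/(s+1)$, which compensates for the loss only when $s$ is bounded. But a feedback encoder can direct much probability to a rare output sequence, and then $s$ is large. We therefore build the next iterate gradually, and raise the price of an output sequence as soon as it has received too much mass. The prices supply the missing quadratic gain. To change one price we need only revisit the histories that are consistent with that output sequence, of which there are $O(|\cX|^n)$.

Much earlier work concerns the speed of the BAA without feedback. Matz and Duhamel \cite{Matz} and Yu \cite{Yu} gave variants that are faster on many channels. Nakagawa, Takei, Hara and Watabe \cite{Nakagawa} studied the asymptotic speed on a fixed channel. Fasoulakis, Varsos and Traganitis \cite{FVT} gave a geometric bound that is valid until the error reaches $\epsilon$; its worst-case ratio is $1-\epsilon/\log|\cX|$, so it does not improve the order $1/\epsilon$. Sutter, Sutter, Mohajerin Esfahani and Lygeros \cite{Sutter} smoothed the dual problem and obtained $O(|\cX||\cY|^2\sqrt{\log|\cX|}/\epsilon)$ operations for channels with positive entries. Already for $n=1$, our result lowers the power of $1/\epsilon$ in \cite{Arimoto,Sutter} from $1$ to $1/2$. Interior-point methods, applied for instance to the programs of \cite{ChiangBoyd}, depend logarithmically on $\epsilon$, but they solve a large linear system at each step.

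He, Saunderson and Fawzi \cite{HSF} treated Blahut-Arimoto algorithms as mirror descent for functions that are smooth relative to entropy. Hanzely, Richt\'arik and Xiao \cite{HRX} accelerated mirror descent under an additional scaling condition. Relative smoothness alone does not permit acceleration, as shown by Dragomir, Taylor, d'Aspremont and Bolte \cite{DTAB} in general and by Aguirre and Ostrovskii \cite{AO} for entropy. These black-box lower bounds do not apply here, since we use the form of the objective and the structure of the backward recursion.

Several ingredients are borrowed. The backward recursion is that of \cite{NP}, written in the form used for maximum causal entropy \cite{Ziebart}. The averaging weights and the primal-dual potential come from Nesterov's methods \cite{Nes83,Nes05}; see also \cite{AT}. Prices that grow with load, and their lazy or sampled updating, are standard in algorithms for packing linear programs \cite{GK,KY,Young}, for which Allen-Zhu and Orecchia \cite{AZO} combined acceleration with coordinate updates. Exponential clocks were used for acceleration in \cite{Even}, and the counting device of Appendix \ref{appDet} is familiar from distributed monitoring \cite{CMY}. Our contribution is the pricing step inside a Blahut-Arimoto iteration, together with its analysis in Lemmas \ref{lemCount}, \ref{lemSweep} and \ref{lemPrice}.

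Section \ref{secPre} fixes the notation and recalls the backward recursion. Section \ref{secAlg} presents the algorithm and its cost, and Section \ref{secDer} proves (\ref{mainintro}). Section \ref{secEx} determines the worst-case rate of the algorithm of \cite{NP}. The appendices contain the data structures.

\section{Preliminaries}\label{secPre}

\subsection{Directed information and causal conditioning}

The alphabets $\cX,\cY$ are finite and have at least two letters. Logarithms are natural, $(x)_+=\max\{x,0\}$, and $z^j$ is empty for $j\le0$. The channel and the input are the causally conditioned probability mass functions (PMFs)
\[
p(y^n\|x^n)=\prod_{i=1}^np(y_i|x^i,y^{i-1}),\qquad
r(x^n\|z^{n-d})=\prod_{i=1}^nr(x_i|x^{i-1},z^{i-d}).
\]
Let $\Omega$ be the set of pairs $(x^n,y^n)$ with $p(y^n\|x^n)>0$. Let $\cO\subseteq\cY^n$ be the set of sequences $\y=y^n$ that occur in $\Omega$; we call them \emph{outputs}. We denote by $\cK$ the set of joint PMFs $P=r\cdot p$ on $\Omega$, and by $P_Y$ the marginal of $P$ on $\cO$. Operations on functions are pointwise, a function on $\cO$ is also regarded as a function on $\Omega$, and $\ip uP=\sum_\Omega uP$.

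With $c=\log p(y^n\|x^n)$, the directed information under $P$ is
\[
\cI(P)=\ip cP+H(P_Y).
\]
It is concave in $P$, and $nC_n=\max_{P\in\cK}\cI(P)$. For every positive PMF $Q$ on $\cO$,
\begin{equation}\label{ident}
\cI(P)=\ip{c-\log Q}{P}-D(P_Y\|Q).
\end{equation}
We also use the causally conditioned entropy $\cH(P)=-\ip{\log r}{P}\ge0$.

We arrange $\Omega$ as the leaves of a tree. At step $i\in\{1,\dots,n\}$ the tree has \emph{decision nodes} $h=(x^{i-1},z^{i-d})$, whose children are the \emph{chance nodes} $hx_i=(x^i,z^{i-d})$. For $i<n$, the children of such a chance node are the decision nodes $(x^i,z^{i+1-d})$ of step $i+1$ that extend it. For $i=n$ they are the pairs $(x^n,y^n)$ with $f(y_j)=z_j$ for $j\le n-d$.

Give a leaf the weight $p(y^n\|x^n)$. Give a node of step $i$ the weight $\sum p(y^{i-d}\|x^{i-d})$, where the sum is over those $y^{i-d}$ that $f$ maps to $z^{i-d}$, and the weight is $1$ if $i\le d$. Delete the nodes of weight zero. Each child of a decision node has the weight of that node, and the weights of the children of a chance node add up to its weight. The tree has $O(N)$ nodes.

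For a child $v'$ of a chance node $v$, let $\pi(v')$ be the weight of $v'$ divided by that of $v$. For a child of a decision node let $\pi(hx)=r(x|h)$. The product of $\pi$ along the path to a leaf is $r\cdot p$. Write $P(v)$ for the mass of the leaves below $v$. Then a PMF $P$ belongs to $\cK$ exactly when $P(v')=\pi(v')P(v)$ on all edges that leave chance nodes, and the input is recovered as $r(x|h)=P(hx)/P(h)$ whenever $P(h)>0$. In particular, $\cK$ is convex.

\subsection{Backward maximization}

Given $u:\Omega\to\mathbb R$, put $V=u$ at the leaves and
\begin{equation}\label{recursion}
V(v)=\sum_{v'\text{ child of }v}\pi(v')V(v'),\qquad V(h)=\log\sum_{x\in\cX}e^{V(hx)}
\end{equation}
at chance nodes $v$ and decision nodes $h$. Let $\Psi(u)$ be the value at the root. Define $r_u(x|h)=e^{V(hx)-V(h)}$, and let $P_u=r_u\cdot p\in\cK$. This PMF is positive on $\Omega$, and computing it takes $O(N)$ operations. The function $\Psi$ is nondecreasing in $u$, adding a constant to $u$ adds the same constant to $\Psi(u)$, and $\Psi(0)=n\log|\cX|$. The next lemma is standard (compare \cite{NP,Ziebart}).

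\begin{lemma}\label{lemBack}
For every $u$ and every $P\in\cK$,
\begin{align}
\ip{\log r_u}{P}&=\ip uP-\Psi(u),\label{logr}\\
\Psi(u)&=\ip uP+\cH(P)+D(P\|P_u).\label{gibbs}
\end{align}
Thus $P_u$ is the unique maximizer of $\ip uP+\cH(P)$ on $\cK$. For all $u,u'$,
\begin{align}
\Psi(u+u')-\Psi(u)&=\ip{u'}{P_{u+u'}}-D(P_{u+u'}\|P_u)\label{inc1}\\
&\le\ip{e^{u'}-1}{P_u}.\label{inc2}
\end{align}
\end{lemma}
\begin{IEEEproof}
The increments of $V$ along the path to a leaf add up to $u-\Psi(u)$. Those at decision nodes add up to $\log r_u$, and those at chance nodes have mean zero under $P$. This gives (\ref{logr}). Since $D(P\|P_u)=-\cH(P)-\ip{\log r_u}{P}$, we get (\ref{gibbs}). Applying (\ref{gibbs}) to $u$ and to $u+u'$, both with $P=P_{u+u'}$, gives (\ref{inc1}). The right side of (\ref{inc1}) equals $\sum P\log(e^{u'}P_u/P)$, so $\log x\le x-1$ gives (\ref{inc2}).
\end{IEEEproof}

The algorithm of \cite{NP} alternates between setting $q(x^n|y^n)=P/P_Y$ and maximizing $\ip{\log q}{P}+\cH(P)$. If the current PMF is $P_u$, then $\log q=\log r_u+c-\log(P_u)_Y$, and by (\ref{logr}) we may replace $\log r_u$ by $u$ in the maximization. Hence its iterates, starting from the uniform input, are the PMFs $P_{u_k}$ with
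\begin{equation}\label{NPiter}
u_0=0,\qquad u_k=u_{k-1}+c-\log(P_{u_{k-1}})_Y .
\end{equation}

\section{Description of the algorithm}\label{secAlg}

\subsection{The accelerated algorithm for channels with feedback}

We use the weights
\[
A_k=\begin{cases}k,&0\le k\le40,\\ (k+40)^2/160,&k\ge40,\end{cases}
\qquad a_k=A_k-A_{k-1},\qquad\theta_k=\frac{a_k}{A_k}.
\]
For $k>40$ we have $a_k=(2k+79)/160$, and therefore
\begin{equation}\label{weights}
a_k\ge1,\qquad \theta_k\le a_k\theta_k=A_k\theta_k^2\le\frac1{40}.
\end{equation}
Also $A_k\ge k^2/160$ for all $k$. Algorithm \ref{alg} performs forty iterations of (\ref{NPiter}). Every later iteration contains a \emph{sweep}, which is driven by an auxiliary time $t\in[0,1]$ that is unrelated to the channel time $i$.

\begin{algorithm}
\caption{Accelerated computation of $C_n$ to accuracy $\epsilon$.}\label{alg}
\begin{itemize}
\item[(a)] Set $k=1$, $u_0=0$, $\bar P_0=P_{u_0}$, and $b(\y)=1/|\cO|$ for all $\y\in\cO$.
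\item[(b)] If $k\le40$, set $R_k=(P_{u_{k-1}})_Y$ and $W_k=P_{u_{k-1}+c-\log R_k}$, and go to (e).
\item[(c)] (Sweep.) Write $a=a_k$, $\theta=\theta_k$, $Q=(\bar P_{k-1})_Y$ and $g=a(c-\log Q)$. Replace $b$ by $b/2$. At each moment $b$ determines the \emph{allowance} $m$ and the \emph{price} $\lambda$ of every output:
\[
m=2Q+b,\qquad\lambda=a\log\left(1+\frac{2\theta b}{Q}\right).
\]
Let $t$ run from $0$ to $1$. With $\lambda^t$ the prices at time $t$, define a PMF and the \emph{loads} by
\[
P^t=P_{u_{k-1}+g-\lambda^t},\qquad \ell^t(\y)=\int_0^tP^\tau_Y(\y)\dd\tau .
\]
Whenever an output $\y$ is inspected, according to rule (D) or (R), set
\[
b(\y)\leftarrow\max\{b(\y),\ \ell^t(\y)-2Q(\y)\}.
\]
\item[(d)] With $s=\ell^1/Q$ and the final value of $b$, set
\[
W_k=\int_0^1P^t\dd t,\qquad \tilde R=(Q+2\theta b)\left(\frac{2s}{1+s}\right)^{1/a},\qquad R_k=\frac{\tilde R}{\sum_\y\tilde R(\y)}.
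\]
\item[(e)] Set $u_k=u_{k-1}+a_k(c-\log R_k)$ and $\bar P_k=(1-\theta_k)\bar P_{k-1}+\theta_kW_k$.
\item[(f)] Compute
\[
I_L(k)=\frac{\cI(\bar P_k)}{n},\qquad I_U(k)=\frac{\Psi(u_k)}{nA_k}.
\]
If $I_U(k)-I_L(k)\le\epsilon$, return both bounds and the input of $\bar P_k$. Otherwise increase $k$ and go to (b).
\end{itemize}
\end{algorithm}

An inspection replaces $m(\y)$ by $\max\{m(\y),\ell^t(\y)\}$. To say when inspections occur, we divide the sweep, separately for each output $\y$, into \emph{periods}. A period of $\y$ begins at $t=0$ and after each inspection of $\y$, so the allowance $m$ and the price of $\y$ are constant during a period. The period ends with an inspection when the load of $\y$ has grown by $\xi m$ since its beginning, if this happens at a time $t<1$. Otherwise it ends at $t=1$ without an inspection. There are two rules for the number $\xi$.
\begin{itemize}
\item[(D)] \emph{Deterministic rule.} Any $\xi\in[1,2]$ is allowed, and it may be chosen while the period is running. Appendix \ref{appDet} makes a specific choice.
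\item[(R)] \emph{Random rule.} The periods of the whole run are numbered in the order in which they begin. The $j$th period uses $\xi_j$, where $\xi_1,\xi_2,\dots$ are independent exponential variables of mean $1$.
\end{itemize}
Simultaneous events are handled in a fixed order. Since $P^t$ is constant between inspections, Lemma \ref{lemCount} below shows that the integrals are finite sums. The PMFs $W_k$ and $\bar P_k$ are positive and belong to $\cK$, so $Q$, $s$ and $R_k$ are positive.

We mention a special case and an extension.
\begin{itemize}
\item[(1)] \emph{No feedback.} If $d\ge n$ or $f$ is constant, the algorithm maximizes $I(X^n;Y^n)$. For $n=1$ it computes the capacity of a memoryless channel.
\item[(2)] \emph{Costs.} Sections \ref{secAlg} and \ref{secDer} use no property of the function $c$. Replacing $c$ by $c-\Gamma$ gives the same guarantees for the maximum of $I(X^n\to Y^n)-\E\,\Gamma(X^n,Y^n)$, whatever the size of the real-valued cost $\Gamma$.
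\end{itemize}

\subsection{Complexity and memory}

An arithmetic operation, a comparison, an exponential, a logarithm and the drawing of a uniform random number each count as one operation. We first bound the number of periods.

\begin{lemma}\label{lemCount}
Let the algorithm halt after $K$ iterations, where $K$ is either fixed or determined by step (f). Under (D) there are at most $3K|\cO|$ periods. Under (R) every sweep ends almost surely, and the expected number of periods is at most $3e|\cO|\,\E K$.
\end{lemma}
\begin{IEEEproof}
During a sweep, $b$ exceeds its value at $t=0$ by at most $\ell^t$, and $\sum_\y\ell^t\le1$. Since $b$ is halved before each sweep, induction gives
\begin{equation}\label{summ}
\sum_\y b\le2,\qquad\sum_\y m\le4
\end{equation}
at all times.

Call a period \emph{long} if $\xi\ge1$. Fix an output and a sweep. When a long period first ends with an inspection, the load is at least the allowance. Immediately after this inspection, and after every later one in the sweep, the allowance equals the load. So each later long period that ends with an inspection at least doubles $m$. At most one period has not been ended by an inspection. Hence all but at most two of the long periods of this output and sweep double $m$.

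Within a sweep $m$ never decreases. Between sweeps it falls by a factor of at most $2$, because $b$ is halved and $(\bar P_k)_Y\ge(1-\theta_k)Q\ge Q/2$. Its first value is at least $1/(2|\cO|)$. Therefore, at any moment of the $j$th sweep, the number of long periods that $\y$ has begun is at most
\[
2j+(j-1)+\log_2\bigl(2|\cO|m(\y)\bigr)=3j+\log_2\bigl(|\cO|m(\y)\bigr).
\]
By (\ref{summ}) and Jensen's inequality, the sum over $\y$ is at most $(3j+2)|\cO|$. The $j$th sweep belongs to iteration $j+40$, so the first $k$ iterations contain at most $3k|\cO|$ long periods.

Under (D) every period is long. Under (R), almost surely infinitely many of the variables $\xi_j$ are at least $1$, so every sweep ends. Whether the $j$th period is begun before the algorithm halts depends only on $\xi_1,\dots,\xi_{j-1}$, and $\Pr(\xi_j\ge1)=1/e$. Summing over $j$ shows that the expected number of periods is $e$ times the expected number of long ones.
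\end{IEEEproof}

\begin{lemma}\label{lemImpl}
Algorithm \ref{alg} can be implemented with $O(N)$ memory and $O(N)$ operations per iteration, plus the following number of operations per period: $O(|\cX|^n\log N)$ under (D), and $O(\kappa|\cX|^n)$ under (R).
\end{lemma}

The proof is in the appendices. As $|\cO|\le|\cY|^n$, the two lemmas give the costs in Table \ref{tab}. The count stated in \cite{NP} is $O(n^2N)$ operations per iteration. The table lists the smaller count that follows from (\ref{NPiter}).

\begin{table}[ht]
\caption{Error and cost of $k$ iterations. In the last row the error and the operations are expectations.}\label{tab}
\centering
\begin{tabular}{|l||c|c|c|}
\hline
&Worst-case error&Operations&Memory\\
\hline
Algorithm of \cite{NP} (Theorem \ref{thmNP})&$\Theta(\log|\cX|/k)$&$O(kN)$&$O(N)$\\
Algorithm \ref{alg}, rule (D)&$O(\log|\cX|/k^2)$&$O(kN\log N)$&$O(N)$\\
Algorithm \ref{alg}, rule (R)&$O(\log|\cX|/k^2)$&$O(k\kappa N)$&$O(N)$\\
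\hline
\end{tabular}
\end{table}

\section{Derivation of Algorithm \ref{alg}}\label{secDer}

Statements about iteration $k$ refer to the algorithm run without its stopping test. We follow the potential
\[
\Phi_k=\Psi(u_k)-A_k\cI(\bar P_k).
\]
It starts at $\Phi_0=n\log|\cX|$, and $I_U(k)-I_L(k)=\Phi_k/(nA_k)$. Lemma \ref{lemBounds} shows that the two bounds enclose $C_n$, and Lemma \ref{lemWarm} treats the first forty iterations. Lemma \ref{lemSweep} separates the change of $\Phi_k$ in a later iteration into losses and gains. Lemma \ref{lemPrice} shows that the prices cover the part of the loss that grows faster than linearly in $s$. Theorem \ref{thmMain} then follows by summation.

\begin{lemma}\label{lemBounds}
For every $k\ge1$ we have $I_L(k)\le C_n\le I_U(k)$.
\end{lemma}
\begin{IEEEproof}
The first inequality holds because $\bar P_k\in\cK$. For the second, let $P\in\cK$. By (\ref{ident}) and (\ref{gibbs}),
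\[
A_k\cI(P)\le\sum_{j=1}^ka_j\ip{c-\log R_j}{P}=\ip{u_k}{P}\le\Psi(u_k),
\]
and we maximize over $P$.
\end{IEEEproof}

\begin{lemma}\label{lemWarm}
Every step of (\ref{NPiter}) satisfies $\Psi(u_k)-\Psi(u_{k-1})\le\cI(P_{u_k})$. Consequently $\Phi_k\le n\log|\cX|$ for $k\le40$.
\end{lemma}
\begin{IEEEproof}
Write $P=P_{u_k}$ and $P'=P_{u_{k-1}}$. By (\ref{inc1}), (\ref{ident}) and the data processing inequality,
\[
\Psi(u_k)-\Psi(u_{k-1})=\cI(P)+D(P_Y\|P'_Y)-D(P\|P')\le\cI(P).
\]
For $k\le40$, the PMF $\bar P_k$ is the mean of $P_{u_1},\dots,P_{u_k}$. Concavity gives $\sum_{j\le k}\cI(P_{u_j})\le A_k\cI(\bar P_k)$, which proves the second claim.
\end{IEEEproof}

In the next two lemmas $k>40$, and $a,\theta,Q,g,s$ are as in steps (c) and (d). We write $b_k$ for the value of $b$ at the end of iteration $k$, and set
\[
Q^+=(\bar P_k)_Y=Q\cdot\bigl(1+\theta(s-1)\bigr),\qquad
\Pi_k=\int_0^1\ip{\lambda^t}{P^t}\dd t,\qquad
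G(s)=\frac{(s-1)^2}{2(s+1)}.
\]
Thus $\Pi_k$ is the total price paid by the loads. Since $sQ=(W_k)_Y$ is a PMF,
\begin{equation}\label{mean}
\sum_\y Q(s-1)=0.
\end{equation}

\begin{lemma}\label{lemSweep}
Under either rule,
\[
\Phi_k-\Phi_{k-1}\le A_kD(Q^+\|Q)-\Pi_k-\sum_\y Q\,G(s)+\frac1{10}\sum_\y b_k .
\]
\end{lemma}
\begin{IEEEproof}
Let $u=u_{k-1}$ and $\sigma=2s/(1+s)\in(0,2)$. Then $a\log\tilde R=a\log Q+\lambda^1+\log\sigma$, so
\begin{equation}\label{s1}
\Psi(u_k)=\Psi(u+g-\lambda^1-\log\sigma)+a\log\sum_\y\tilde R .
\end{equation}
For every $t\in[0,1]$,
\begin{align*}
\Psi(u+g-\lambda^1-\log\sigma)
&\stackrel{(a)}{\le}\Psi(u+g-\lambda^t-\log\sigma)\\
&\stackrel{(b)}{\le}\Psi(u+g-\lambda^t)+\ip{1/\sigma-1}{P^t}\\
&\stackrel{(c)}{\le}\Psi(u)+\ip{g-\lambda^t}{P^t}+\ip{1/\sigma-1}{P^t},
\end{align*}
where (a) holds because prices do not decrease during a sweep, (b) is (\ref{inc2}), and (c) follows from (\ref{inc1}). We integrate over $t$. The last term contributes $\sum_\y sQ(1/\sigma-1)=\frac12\sum_\y Q(1-s)$, which vanishes by (\ref{mean}). Hence
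\begin{equation}\label{s2}
\Psi(u+g-\lambda^1-\log\sigma)\le\Psi(u)+\ip g{W_k}-\Pi_k .
\end{equation}

Since $a\ge1$, we have $a(\sigma^{1/a}-1)\le\sigma-1$ and $\sigma^{1/a}\le2$. Moreover $\sigma-1=\frac12(s-1)-G(s)$. Using (\ref{weights}) and (\ref{mean}), we obtain
\begin{align}
a\log\sum_\y\tilde R\le a\Bigl(\sum_\y\tilde R-1\Bigr)
&=a\sum_\y Q(\sigma^{1/a}-1)+2a\theta\sum_\y b_k\sigma^{1/a}\nonumber\\
&\le-\sum_\y Q\,G(s)+\frac1{10}\sum_\y b_k .\label{s3}
\end{align}

Finally, $A_k\bar P_k=A_{k-1}\bar P_{k-1}+aW_k$ and $Q=(\bar P_{k-1})_Y$. So (\ref{ident}) gives
\begin{equation}\label{s4}
A_k\cI(\bar P_k)=A_{k-1}\cI(\bar P_{k-1})+\ip g{W_k}-A_kD(Q^+\|Q).
\end{equation}
Substituting (\ref{s2}) and (\ref{s3}) into (\ref{s1}) and subtracting (\ref{s4}) proves the lemma.
\end{IEEEproof}

\begin{lemma}\label{lemPrice}
We have
\[
A_kD(Q^+\|Q)-\Pi_k\le\frac1{40}\sum_\y Q\left[(\min\{s,2\}-1)^2+3(s-2)_+\right]+\Delta_k,
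\]
where $\Delta_k\le0$ under (D), while under (R) the variable $\Delta_k$ is integrable and $\E\Delta_k\le0$.
\end{lemma}
\begin{IEEEproof}
Let $\eta(x)=x\log x-x+1$, so that $\eta(x)\le(x-1)^2$. Fix an output $\y$, omit it from the notation, and define for $\ell\ge0$
\[
\varphi(\ell)=A_kQ\,\eta\left(1-\theta+\frac{\theta\ell}{Q}\right).
\]
The sum of $\varphi(\ell^1)$ over all outputs is $A_kD(Q^+\|Q)$. The derivative
\[
\varphi'(\ell)=a\log\left(1-\theta+\frac{\theta\ell}{Q}\right)
\]
is increasing and concave, and $\varphi''(\ell)\le a/\ell$. By (\ref{weights}),
\begin{equation}\label{p1}
\varphi(\ell^1)\le\frac{Q}{40}(\min\{s,2\}-1)^2+\int_{2Q}^{\max\{\ell^1,2Q\}}\varphi'(\ell)\dd\ell .
\end{equation}

Consider a period of $\y$, with its constant values $b,m,\lambda$, in which the load grows from $\ell_-$ to $\ell_+$. Put
\[
\ell_*=\max\{\ell_-,2Q\},\qquad\delta=(\ell_+-\ell_*)_+,\qquad\beta=\varphi''(\ell_*+m)\in(0,a/m].
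\]
As the period varies, the intervals $(\ell_*,\ell_*+\delta]$ partition the range of integration in (\ref{p1}), whose length is $Q(s-2)_+$. At the beginning of a period the load is at most the allowance, and $2Q\le m$. So $\ell_*\le m$, and
\[
\varphi'(\ell_*+m)\le\varphi'(2m)=a\log\left(1+\frac{2\theta b}{Q}+3\theta\right)\le\lambda+3a\theta\le\lambda+\frac3{40}.
\]
We bound the concave function $\varphi'$ by its tangent at $\ell_*+m$ and get
\begin{equation}\label{p2}
\int_{\ell_*}^{\ell_*+\delta}\varphi'(\ell)\dd\ell\le\left(\lambda+\frac3{40}\right)\delta+\beta\int_0^\delta(\tau-m)\dd\tau .
\end{equation}
Now sum over all periods of all outputs in the sweep. Prices are nonnegative, so $\sum\lambda\delta\le\sum\lambda(\ell_+-\ell_-)=\Pi_k$. Thus (\ref{p1}) and (\ref{p2}) give the claimed inequality with
\[
\Delta_k=\sum_{\text{periods}}\beta\int_0^\delta(\tau-m)\dd\tau=\sum_{\text{periods}}\beta\delta\left(\frac\delta2-m\right).
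\]
Under (D) we have $\delta\le2m$, so $\Delta_k\le0$.

Under (R), consider the $j$th period of the run. Whether it belongs to iteration $k$ is determined by $\xi_1,\dots,\xi_{j-1}$, and so are its output and the numbers $m,\ell_-,\ell_*,\beta$. We have $\delta\le m\xi_j$, $\beta\le a/m$ and $m\le4$, so its term in $\Delta_k$ has absolute value at most $4a(\xi_j^2/2+\xi_j)$. By Lemma \ref{lemCount}, the expected sum of these absolute values is finite. It is therefore enough to show that each term has nonpositive mean.

Condition on all $\xi_i$ with $i\ne j$, and suppose that the period belongs to iteration $k$. Let $L$ be the load that its output would have at the end of the sweep if $\xi_j$ were infinite. That sweep also ends almost surely, by the proof of Lemma \ref{lemCount}, and $L$ does not depend on $\xi_j$. The actual run coincides with this modified run until the $j$th period ends. Hence $\ell_+=\min\{\ell_-+m\xi_j,L\}$. With $B=(L-\ell_*)_+$, the conditional mean of $\int_0^\delta(\tau-m)\dd\tau$ is
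\[
\int_0^B(\tau-m)\,e^{-(\ell_*+\tau-\ell_-)/m}\dd\tau=-mB\,e^{-(\ell_*+B-\ell_-)/m}\le0 .
\]
This proves $\E\Delta_k\le0$.
\end{IEEEproof}

\begin{theorem}\label{thmMain}
For every channel $p(y^n\|x^n)$, every delay $d\ge1$ and every feedback function $f$, Algorithm \ref{alg} uses $O(N)$ memory and satisfies $I_L(k)\le C_n\le I_U(k)$ for all $k\ge1$. The value $I_L(k)$ is attained by the input of $\bar P_k$. Moreover, the following hold for all $k\ge1$ and $0<\epsilon\le\log|\cX|$, with absolute implied constants.
\begin{itemize}
\item[(i)] Under rule (D),
\[
I_U(k)-I_L(k)\le\frac{200\log|\cX|}{k^2}.
\]
The first $k$ iterations take $O(kN\log N)$ operations, and the algorithm stops after $O\bigl(N\log N\sqrt{\log|\cX|/\epsilon}\bigr)$ operations.
\item[(ii)] Under rule (R),
\[
\E\bigl[I_U(k)-I_L(k)\bigr]\le\frac{200\log|\cX|}{k^2}.
\]
The first $k$ iterations take $O(k\kappa N)$ expected operations, and the algorithm stops after $O\bigl(\kappa N\sqrt{\log|\cX|/\epsilon}\bigr)$ expected operations.
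\end{itemize}
\end{theorem}
\begin{IEEEproof}
The enclosure of $C_n$ is Lemma \ref{lemBounds}. The memory and the cost of $k$ iterations follow from Lemmas \ref{lemCount} and \ref{lemImpl}.

Let $k>40$, and write $Q_j,s_j$ for the functions $Q,s$ of iteration $j$. Step (c) gives $b_j\le b_{j-1}/2+Q_j(s_j-2)_+$, and $\sum_\y b_{40}=1$. Summing over $j$ and $\y$ yields
\[
\sum_{j=41}^k\sum_\y b_j\le1+2\sum_{j=41}^k\sum_\y Q_j(s_j-2)_+ .
\]
Together with Lemmas \ref{lemWarm}, \ref{lemSweep} and \ref{lemPrice}, this gives
\[
\Phi_k\le n\log|\cX|+\frac1{10}+\sum_{j=41}^k\Delta_j+\sum_{j=41}^k\sum_\y Q_j\left[\frac{(\min\{s_j,2\}-1)^2+11(s_j-2)_+}{40}-G(s_j)\right].
\]
The bracket is never positive. Indeed, for $s\le2$ we have $G(s)\ge(s-1)^2/6$. For $s\ge2$, the function $G(s)=\frac{s-3}2+\frac2{s+1}$ is convex, so
\[
G(s)\ge G(2)+G'(2)(s-2)=\frac16+\frac5{18}(s-2)\ge\frac{1+11(s-2)}{40}.
\]
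Hence $\Phi_k\le n\log|\cX|+1/10$ under (D), and the same bound holds for $\E\Phi_k$ under (R). Lemma \ref{lemWarm} gives this bound for $k\le40$ as well. Since $A_k\ge k^2/160$ and $1/10\le\frac14\log2$,
\[
\frac{n\log|\cX|+1/10}{nA_k}\le\frac{200\log|\cX|}{k^2}.
\]
This proves both error bounds.

Let $K$ be the iteration at which the algorithm stops, and put $k_0=\sqrt{200\log|\cX|/\epsilon}$. Under (D) we have $K\le\lceil k_0\rceil$. Under (R) the gap is nonnegative, so Markov's inequality gives $\Pr(K>k)\le k_0^2/k^2$. Therefore
\[
\E K\le1+\int_0^\infty\min\{1,k_0^2/x^2\}\dd x=1+2k_0 .
\]
Lemmas \ref{lemCount} and \ref{lemImpl} now give the total costs.
\end{IEEEproof}

Under rule (R) the interval returned always contains $C_n$ and has length at most $\epsilon$. Randomization introduces no probability of error.

\section{An example: the rate without acceleration}\label{secEx}

We now show that Theorem \ref{thmMain} cannot be obtained by a better analysis of the algorithm of \cite{NP}. The upper bound below is Arimoto's estimate \cite{Arimoto} carried over to feedback. The lower bound comes from an erasure channel with repeated input letters.

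\begin{theorem}\label{thmNP}
The iterates (\ref{NPiter}) satisfy $C_n-\cI(P_{u_k})/n\le\log|\cX|/k$. Conversely, there is an absolute constant $c_0>0$ with the following property. For every $|\cX|\ge3$ and $k\ge1$ there is a memoryless channel with $|\cY|\le|\cX|$ for which
\[
C_n-\frac{\cI(P_{u_k})}{n}\ge\frac{c_0\log|\cX|}{k}
\]
for all $n$, $d$ and $f$.
\end{theorem}
\begin{IEEEproof}
The argument of Lemma \ref{lemBounds}, with all weights equal to $1$, and Lemma \ref{lemWarm} give
\[
knC_n\le\Psi(u_k)\le n\log|\cX|+\sum_{j=1}^k\cI(P_{u_j}).
\]
The values $\cI(P_{u_j})$ are nondecreasing because they come from an alternating maximization. The upper bound follows.

Now let the channel be memoryless, and suppose that $u=\sum_iw(x_i,y_i)$. Put $\bar w(x)=\sum_yp(y|x)w(x,y)$. Every $P\in\cK$ satisfies
\[
\ip uP+\cH(P)\le\sum_{i=1}^n\bigl(\E\,\bar w(X_i)+H(X_i)\bigr)\le n\log\sum_xe^{\bar w(x)}.
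\]
Equality holds if the encoder ignores the feedback and draws i.i.d.\ letters with law proportional to $e^{\bar w}$. So this input gives $P_u$, and $(P_u)_Y$ is a product of identical factors. By induction, every iterate (\ref{NPiter}) is of this kind. Its one-letter input law follows the ordinary BAA, which multiplies the probability of $x$ by $\exp D(p(\cdot|x)\|p_Y)$ and normalizes, where $p_Y$ is the current one-letter output law.

Let $L=\lfloor|\cX|^{1/4}\rfloor$. Split $\cX$ into $L$ singletons and one class of $|\cX|-L\ge2$ letters. The channel outputs the class of its input with probability $\gamma=1-2^{-1/k}\ge1/(2k)$, and an erasure otherwise. Thus $|\cY|=L+2\le|\cX|$.

If the class has law $\mu$, the mutual information is $\gamma H(\mu)$, so $C_n\ge\gamma\log(L+1)$. For a letter $x$ in class $l$ we have $D(p(\cdot|x)\|p_Y)=-\gamma\log\mu(l)$. One iteration therefore replaces $\mu$ by a multiple of $\mu^{1-\gamma}$. Since $(1-\gamma)^k=1/2$, the law $\mu_k$ after $k$ iterations is proportional to $(1,\dots,1,\sqrt{|\cX|-L})$. The error is at least
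\[
\frac{\log(L+1)-H(\mu_k)}{2k}.
\]
The numerator depends only on $|\cX|$, and it is positive because $\mu_k$ is not uniform. As $|\cX|\to\infty$ we have $H(\mu_k)=O(|\cX|^{-1/4}\log|\cX|)$, whereas $\log(L+1)\ge\frac14\log|\cX|$. Hence the numerator is at least an absolute positive multiple of $\log|\cX|$.
\end{IEEEproof}

The channel in this example depends on $k$. The theorem concerns bounds that are uniform over channels, and it is compatible with faster convergence on a fixed channel.

\section{Conclusions}

The maximum of the directed information can be computed with a certified error of order $\log|\cX|/k^2$, uniformly in the channel, the block length and the feedback. The alternating maximization of Naiss and Permuter has worst-case error of order $\log|\cX|/k$. With random inspections, the amortized expected cost of an accelerated iteration is within a factor $O(\kappa)$ of the cost of an ordinary one, and $\kappa=1$ whenever $|\cY|\le|\cX|$.

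The cost is measured in exact real arithmetic and against the size of the channel table, so it remains exponential in $n$. We have not optimized the constants. We have not shown that $\epsilon^{-1/2}$ is the best possible dependence among algorithms whose cost is nearly linear in $N$, and we do not know whether the factor $\log N$ can be removed without randomization.

\appendices

\section{Changing one price}\label{appOne}

The three appendices prove Lemma \ref{lemImpl}. Everything outside the sweep takes a fixed number of passes over the tree. The structures described below have size $O(N)$ and are built in $O(N)$ operations at the beginning of each sweep. Here we show how to perform an inspection, and in Appendices \ref{appDet} and \ref{appRand} we show how to find the next one.

Let $\cT_\y$ be the union of the paths from the root to the leaves with output $\y$. Let $\cT_\y^+$ consist of $\cT_\y$ and all children of its decision nodes. The output determines the feedback, so $\cT_\y^+$ has at most $|\cX|^{i-1}$ decision nodes and $|\cX|^i$ chance nodes at step $i$, and at most $|\cX|^n$ leaves. Its size is therefore $O(|\cX|^n)$. For the same reason, each chance node of $\cT_\y$ has exactly one child in $\cT_\y$.

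We store the values $V$ and the edge probabilities $\pi>0$ that belong to $P^t$. The accumulated masses $M^t(v)=\int_0^tP^\tau(v)\dd\tau$ are stored implicitly. At the root $M^t=t$, and on an edge from $v$ to $v'$,
\begin{equation}\label{offset}
M^t(v')=\pi(v')M^t(v)+o(v').
\end{equation}
The offset $o(v')$ is zero at $t=0$. It stays constant as long as $\pi(v')$ does, because $P^t(v')=\pi(v')P^t(v)$. We store the offsets, and inspect $\y$ at time $t$ as follows.
\begin{enumerate}
\item Compute $M^t$ on $\cT_\y^+$ from the root down, using (\ref{offset}). The sum over the leaves with output $\y$ is $\ell^t(\y)$.
\item Update $b(\y)$, $m(\y)$ and $\lambda(\y)$.
\item Recompute $V$ on $\cT_\y$ from the leaves up. At a chance node only one term of (\ref{recursion}) changes, so the correction takes $O(1)$ operations. A decision node takes $O(|\cX|)$.
\item Recompute $\pi$ on the edges that leave decision nodes of $\cT_\y$, and reset their offsets so that (\ref{offset}) holds at the present time.
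\end{enumerate}
No other value, edge probability or offset changes. An inspection thus takes $O(|\cX|^n)$ operations. At $t=1$, one pass with (\ref{offset}) gives $W_k$, which is the restriction of $M^1$ to the leaves.

\section{Implementation of the deterministic rule}\label{appDet}

Suppose that $\y$ has $J\le|\cX|^n$ leaves, and consider a period of $\y$ with allowance $m$. Each of these leaves sends a \emph{signal} whenever its mass has grown by $m/J$ since its previous signal in the period, or since the beginning of the period if there was none. We inspect $\y$ at the $J$th signal. At that moment the load has grown by at least $m$. Throughout the period, the mass reported by signals is at most $m$, and each leaf holds at most $m/J$ of unreported mass. So the load grows by at most $2m$, and rule (D) is obeyed.

To find the next signal, let $\alpha(v)$, for a leaf $v$, be the mass at which $v$ will next signal. For the other nodes let
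\[
\alpha(v)=\min_{v'\text{ child of }v}\frac{\alpha(v')-o(v')}{\pi(v')}.
\]
By (\ref{offset}), $\alpha(v)$ is the value of $M^t(v)$ at which the first signal below $v$ occurs if no price changes. So the value of $\alpha$ at the root is the time of the next signal, and following the minimizing children leads to its leaf. If this time is at least $1$, the sweep ends. Simultaneous signals are processed one at a time.

Each node keeps the terms of its minimum in a binary heap. A signal changes one term at each node of a path from a leaf to the root. Such a path has $n$ nodes with $|\cX|$ children, $n-1$ nodes with at most $|\cY|$ children, and one node with at most $|\cY|^n$ children. A signal therefore takes $O(\log N)$ operations. An inspection changes only the terms on the edges of $\cT_\y^+$, which we update from the leaves up in $O(|\cX|^n\log N)$ operations. A period has at most $|\cX|^n$ signals and one inspection, which proves Lemma \ref{lemImpl} for rule (D).

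\section{Implementation of the random rule}\label{appRand}

Between inspections, the load of $\y$ grows at the constant rate $P_Y^t(\y)$. Exponential variables are memoryless. Hence, given the past, the outputs carry independent exponential clocks with rates $P^t_Y(\y)/m(\y)$, and the first clock to ring determines the next inspection. We obtain a process with the same law as follows. Wait for an exponential time whose rate is the sum of these rates. If the new time is less than $1$, inspect an output chosen with probability proportional to its rate.

Store $\rho(v)=1/m(\y)$ at each leaf $v$ with output $\y$, and
\[
\rho(v)=\sum_{v'\text{ child of }v}\pi(v')\rho(v')
\]
at the other nodes. The total rate is the value of $\rho$ at the root. Walk down from the root, moving from $v$ to $v'$ with probability $\pi(v')\rho(v')/\rho(v)$. The walk ends at $(x^n,\y)$ with probability proportional to $P^t(x^n,\y)/m(\y)$, so its output has the required law.

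A step from a decision node takes $O(|\cX|)$ operations. At a chance node we keep the terms $\pi(v')\rho(v')$ in a balanced tree of partial sums. Its arity is $|\cX|$ at the steps $i<n$, where there are at most $|\cY|$ children, and $|\cX|^n$ at step $n$, where there are at most $|\cY|^n$. In both cases its depth is at most $\kappa$, and its size is linear in the number of children. The walk thus takes
\[
O\bigl(\kappa(n|\cX|+|\cX|^n)\bigr)=O(\kappa|\cX|^n)
\]
operations.

After an inspection of $\y$, the values $\rho$ change only on $\cT_\y$. At each of its chance nodes a single term changes, and we add the difference to at most $\kappa$ partial sums. Each of its decision nodes is recomputed in $O(|\cX|)$ operations. The total is again $O(\kappa|\cX|^n)$, which completes the proof of Lemma \ref{lemImpl}.

\end{document}
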